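\documentclass[10pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage[margin=4cm]{geometry}
\usepackage{lmodern}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\step}{\;\leftrightarrow\;}
\newcommand{\rect}[1]{\left(\begin{array}{c|cc}#1\end{array}\right)}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title[A short proof of bounded elementary generation]{A short proof of bounded elementary generation\\ for $\SL_n$ over polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nica's theorem that $\SL_n(\F[X])$ has bounded elementary generation when $\F$ is a finite field and $n\geq 3$. The proof needs neither a power lemma nor a swindle lemma. For $n=3$, it lowers the number of elementary factors from $41$ to $25$.
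\end{abstract}

\maketitle

\section{Introduction}

A square matrix is \emph{elementary} if its diagonal entries are $1$ and at most one other entry is non-zero. The Euclidean algorithm writes any matrix in $\SL_n(\Z)$ as a product of elementary ones, but the length of the product depends on the matrix. From size three onwards, this dependence can be removed.

\begin{thm}[Carter--Keller \cite{CK}]\label{thm: Z}
For each $n\geq 3$ there is a number $\nu_n$ such that all matrices in $\SL_n(\Z)$ are products of at most $\nu_n$ elementary matrices.
\end{thm}

This is not a general property of Euclidean rings, since van der Kallen \cite{K} showed that it fails over $\C[X]$. Nica \cite{N} proved that it does hold for polynomials over a finite field, with $\nu_n=\tfrac12(3n^2-n)+29$. Here we give a simpler proof of his theorem, which also yields a smaller constant.

\begin{thm}\label{thm: F}
If $\F$ is a finite field and $n\geq 3$, then every matrix in $\SL_n(\F[X])$ is a product of at most $\tfrac12(3n^2-n)+13$ elementary matrices.
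\end{thm}

The problem quickly comes down to a $2\times 2$ matrix $M$, sitting in a corner of $\SL_3$. Nica, adapting \cite{CK}, makes both off-diagonal entries of $M$ prime, writes $M$ as a quotient of two large powers of itself, and reduces each power to a diagonal matrix. The hard part is that taking powers puts an unwanted factor in the off-diagonal entries. Carter and Keller handle this by a `power lemma'. Nica handles it by a `swindle lemma', which splits the factor in two and carries the pieces across the diagonal in eleven operations. The later explicit results over global function fields keep these tools: Trost \cite{T} uses the lemmas of \cite{CK2}, and Kunyavski\u{\i}, Plotkin and Vavilov \cite{KPV} use the swindle.

In the proof below no power of $M$ is reduced, so the unwanted factor never has to be removed. We write down an obvious chain of three steps between $2\times 3$ matrices, and transport it by a symmetry. The transported chain, extended at its two ends, reduces $M$ itself. This is Lemma~\ref{lem: main}, and it holds over any commutative ring. The arithmetic is lighter too, as only one entry of $M$ has to be made prime.

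The preparations for that lemma are borrowed. The reduction in \S\ref{sec: red} is the standard one, used in \cite{CK, N}. In \S\ref{sec: exp}, the idea of seeking two coprime exponents is due to Carter and Keller, while the use of the Kornblum--Artin theorem and of the exponent $\delta$ is taken from \cite{N}. That theorem is the only result we quote without proof.

\section{Proof of Theorem~\ref{thm: F}}

As in \cite{N}, a \emph{move} adds a multiple, possibly zero, of one row to another row, or of one column to another column. A matrix that can be brought to the identity in $N$ moves is a product of $N$ elementary matrices.

\subsection{Reduction to a $2\times 2$ corner}\label{sec: red}
Let $A$ be a principal ideal domain, let $r\geq 3$, and consider a matrix in $\SL_r(A)$ with last row $(x_1,\dots,x_r)$. One move arranges that $x_1,\dots,x_{r-1}$ generate the unit ideal. Indeed, put $g=\gcd(x_2,\dots,x_{r-1})$. If $g=0$, add the last column to the second. If $g\neq 0$, add $t$ times the last column to the first, where $t$ is the product of those prime factors of $g$ which do not divide $x_1$. Each prime factor of $g$ divides exactly one of $x_1$ and $tx_r$, so it does not divide their sum.

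After this, $r-1$ moves make the last diagonal entry equal to $1$, and $2(r-1)$ moves clear the rest of its row and column. We do this for $r=n,n-1,\dots,3$. At a cost of
\[
\sum_{r=3}^n(3r-2)=\tfrac12(3n^2-n)-5
\]
moves, any matrix in $\SL_n(A)$ takes the form
\[
\begin{pmatrix} M & \\ & I_{n-2}\end{pmatrix},\qquad M=\begin{pmatrix} a & b\\ c & d\end{pmatrix}\in \SL_2(A).
\]
It remains to show that $18$ further moves suffice when $A=\F[X]$. If $ab=0$, then the first row of $M$ contains a unit. Three moves turn this row into $(1,0)$, and a fourth gives the identity. So we assume that $ab\neq 0$.

\subsection{A convenient exponent}\label{sec: exp}
Let $A=\F[X]$, where $\F$ has $q$ elements. We show that, after one move, there are a positive integer $k$ and a unit $u\in A^*$ such that
\begin{equation}\tag{$*$}
a^k\equiv a \pmod b,\qquad d^k\equiv u \pmod c.
\end{equation}
The move is supplied by the polynomial version of Dirichlet's theorem \cite[Theorem 4.8]{R}.

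\begin{thm}[Kornblum--Artin]\label{thm: KA}
Let $a,c\in\F[X]$ be coprime, with $a\neq 0$. For every sufficiently large integer $\ell$, some irreducible polynomial of degree $\ell$ is congruent to $c$ modulo $a$.
\end{thm}

Let $m$ be the order of the finite group $(A/bA)^*$. By adding a multiple of the first row of $M$ to the second, we make $c$ irreducible, of prime degree $\ell>m$. This does not change $a$ or $b$. The integer
\[
\delta=\frac{q^\ell-1}{q-1}=1+q+\dots+q^{\ell-1}
\]
is coprime to $m$, because each of its prime factors $p$ is at least $\ell$. Indeed, the order of $q$ modulo $p$ is $\ell$ or $1$. In the first case $\ell$ divides $p-1$. In the second case $\delta\equiv\ell \pmod p$, so $p=\ell$.

Choose a positive multiple $k$ of $\delta$ with $k\equiv 1\pmod m$. As $a$ is invertible modulo $b$, the first congruence in $(*)$ holds. As $d$ is non-zero in the field $A/cA$, which has $q^\ell$ elements, $d^k$ is a $(q-1)$-th root of unity there. All such roots lie in $\F^*$, and this gives the second congruence.

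\subsection{The main step}
The following lemma accounts for the remaining $17$ moves, and so completes the proof of Theorem~\ref{thm: F}.

\begin{lem}\label{lem: main}
Let $A$ be a commutative ring, and suppose that $M=\left(\begin{smallmatrix} a & b\\ c & d\end{smallmatrix}\right)\in\SL_2(A)$ satisfies $(*)$ for some $k\geq 1$ and $u\in A^*$. Then $\left(\begin{smallmatrix} M & \\ & 1\end{smallmatrix}\right)$ can be brought to $I_3$ in $17$ moves.
\end{lem}

\begin{proof}
We write $2\times 3$ matrices as $(x\mid S)$, where $x$ is a column and $S$ is a $2\times 2$ block. A \emph{step}, denoted by $\leftrightarrow$, replaces $(x\mid S)$ by
\[
(x+Sy\mid S)\qquad\text{or}\qquad (x\mid S+xz),
\]
for some column $y$ or some row $z$. A step is reversible, and it consists of two column moves. With $e_1,e_2$ the standard basis of $A^2$, and
\[
S_1=\begin{pmatrix} b & 0\\ d & 1\end{pmatrix},\qquad S_2=\begin{pmatrix} a & 1\\ c & 0\end{pmatrix},
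\]
three steps lead from $(e_1\mid S_1)$ to $(-e_2\mid S_2)$:
\begin{equation}\tag{$\dagger$}
\rect{1 & b & 0\\ 0 & d & 1}\step
\rect{1 & a & 1\\ 0 & d & 1}\step
\rect{0 & a & 1\\ -1 & d & 1}\step
\rect{0 & a & 1\\ -1 & c & 0}.
\end{equation}

Now consider the map
\[
\varphi(x\mid S)=(Mx\mid MSC^{-1}),\qquad\text{where } C=\begin{pmatrix} a+d & 1\\ -1 & 0\end{pmatrix}.
\]
It takes steps to steps, with $y$ replaced by $Cy$ and $z$ by $zC^{-1}$. It also leaves the blocks $S_1$ and $S_2$ unchanged: the columns of $S_i$ are $Me_i$ and $e_i$, so the identity $M^2=(a+d)M-I_2$ gives $MS_i=S_iC$. Applying $\varphi^k$ to $(\dagger)$, we find that three steps lead from $(M^ke_1\mid S_1)$ to $(-M^ke_2\mid S_2)$.

Since $M$ is triangular modulo $b$, the top entry of $M^ke_1$ is $a^k\equiv a$ modulo $b$. Likewise, the bottom entry of $M^ke_2$ is $d^k\equiv u$ modulo $c$. The columns of $S_1$ span all vectors whose top entry is a multiple of $b$, and the columns of $S_2$ span all vectors whose bottom entry is a multiple of $c$. We can therefore add one step at each end:
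\[
\rect{a & b & 0\\ c & d & 1}\step (M^ke_1\mid S_1),\qquad
(-M^ke_2\mid S_2)\step \rect{1 & a & 1\\ -u & c & 0}.
\]
The outer columns of the last matrix form a basis of $A^2$, as $u$ is a unit, so two column moves turn the middle column into $e_2$. We then add $u$ times the middle column to the first, and subtract the first column from the third. In all, $5\cdot 2+4=14$ column moves lead
\[
\text{from}\quad\begin{pmatrix} a & b & 0\\ c & d & 1\end{pmatrix}\quad\text{to}\quad\begin{pmatrix} 1 & 0 & 0\\ 0 & 1 & 0\end{pmatrix}.
\]

Finally, add the third row of $\left(\begin{smallmatrix} M & \\ & 1\end{smallmatrix}\right)$ to the second, and perform these $14$ column moves. The first two rows are now those of $I_3$, and the last diagonal entry is $1$ because the determinant is $1$. Two row moves clear the rest of the third row, for a total of $1+14+2=17$.
\end{proof}

\section{Further remarks}

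\subsection{} The bound in Theorem~\ref{thm: F} does not involve $q$. As in \cite{N}, it therefore remains valid when $\F$ is any algebraic extension of a finite field, since the coefficients appearing in a given matrix generate a finite subfield.

\subsection{} The ingredients of Lemma~\ref{lem: main} are classical. That $\varphi$ preserves steps reflects the fact that block diagonal matrices normalize the two groups of block unitriangular matrices. The relation $MS=SC$, between a matrix and its companion matrix, underlies the Latimer--MacDuffee correspondence \cite{LM}. The idea of comparing $M^k$ with $C^k$ inside $\SL_3$ was suggested by Vaserstein's lemma that the matrices $I+PQ$ and $I+QP$, when invertible, are stably equivalent under elementary operations \cite{V}.

\subsection{} Over $\Z$, Nica obtained $\nu_3=37$ and asked for a smaller value \cite[\S 3.2]{N}. Lemma~\ref{lem: main} proves Theorem~\ref{thm: Z} with $\nu_n=\tfrac12(3n^2-n)+14$, so that $\nu_3=26$. To see this, it suffices to achieve $(*)$ in two moves when $a\neq 0$. We use Dirichlet's theorem, together with the Carter--Keller device of a product of two primes.

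For a suitable sign, the conditions $p\equiv\pm c\pmod a$ and $p\equiv 3\pmod 4$ are compatible. So a row move makes $c=\pm p$, where $p$ is a prime for which $\delta=(p-1)/2$ is odd. Next, pick an integer $\beta\equiv\pm b\pmod a$ coprime to $a\delta$. Changing its sign if needed, we may assume that $\beta\not\equiv 2\pmod 3$. Modulo each prime factor $r$ of $\delta$, there is then a non-zero residue other than $1$ and $\beta$. Choose a prime $p_1\nmid a\delta$ having such a residue for every $r$, and then a prime $p_2\neq p_1$ with $p_1p_2\equiv\beta\pmod{a\delta}$. Neither prime is $1$ modulo any $r$, so $m=(p_1-1)(p_2-1)$ is coprime to $\delta$. A column move makes $b=\pm p_1p_2$ without changing $a$ or $c$. Now $a^m\equiv 1\pmod b$ and $d^\delta\equiv\pm1\pmod c$, so $(*)$ holds for any positive multiple $k$ of $\delta$ with $k\equiv 1\pmod m$.

\end{document}
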